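\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\m}{\mathfrak m}
\newcommand{\T}{^{\mathsf T}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}
\begin{center}
{\Large Ramsey and non-Ramsey cyclic polygons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{3mm}

{\small\emph{AI disclosure.} The text and the proofs below were produced by
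an AI model. They have not been refereed or formally verified.\par}

\begin{abstract}
We prove that every spherical set of at most six points is Ramsey, so
P\'alv\"olgyi's heptagon is a smallest counterexample to the spherical
conjecture, and we determine all non-Ramsey sets of seven points. We also
list the Ramsey cyclic polygons with at least seventeen vertices, and show
that seventeen is the exact threshold for this list.
\end{abstract}

Call a finite Euclidean set \emph{Ramsey} if for each $k$ there is an $n$
such that, however $\R^n$ is coloured with $k$ colours, one colour class
contains a congruent copy of the set. Erd\H{o}s, Graham, Montgomery,
Rothschild, Spencer and Straus \cite{EGMRSS} proved that Ramsey sets are
spherical. P\'alv\"olgyi \cite{Pal} refuted the converse with seven points on
a circle. OpenAI \cite{OAI} then characterized Ramsey sets by a tensor
condition, and deduced that five concyclic points are always Ramsey. We use
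that condition to settle the case of six points, as part of a result in all
dimensions.

\begin{theorem}\label{thm:two}
A spherical set that is the union of two affinely independent sets is Ramsey.
In particular, every spherical set of at most six points is Ramsey, and so is
every spherical set of seven points that does not lie on a circle.
\end{theorem}

This extends the simplex theorem of Frankl and R\"odl \cite{FR}. By the
matroid partition theorem \cite{Edm}, the hypothesis says that for every $k$,
no $k$-dimensional affine subspace contains more than $2k+2$ of the points.

We next find all the seven-point counterexamples. Identify the plane with
$\C$. A \emph{cyclic polygon} is a subset $P=\{t_1,\dots,t_m\}$ of a circle,
with $m\ge3$. Derivations are taken on $\C$: they are the additive maps
$D:\C\to\C$ with $D(ab)=aD(b)+bD(a)$. Call a rational function $\varphi$
\emph{polar} for $P$ if $\varphi=b/a$, where $\deg a\le1$, $\deg b\le3$, $a$
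has no zero in $P$, and $\varphi$ is not a polynomial of degree at most two.
Equivalently, the vector field $\varphi(t)\partial_t$ has exactly one pole on
the Riemann sphere, and this pole is simple and lies outside $P$.

\begin{theorem}\label{thm:seven}
A cyclic heptagon $\{t_1,\dots,t_7\}$ is non-Ramsey if and only if there are
a derivation $D$ and a polar function $\varphi$ such that
$D(t_i)=\varphi(t_i)$ for all $i$.
\end{theorem}

The condition is M\"obius invariant. The heptagon of \cite[Theorem~1]{Pal}
lies on $(x-\rho)^2+y^2=\rho^2$ with $\rho$ transcendental, and its vertices
have integer abscissae. In the M\"obius coordinate $u=x/y$ (zero at the
origin), a derivation with $D(\rho)=1$ acts on them by
$D(u)=-u(1+u^2)/(2\rho)$, which is polar.

Larger Ramsey polygons turn out to be very special. Call a set \emph{rigid}
if all its cross-ratios are algebraic; sets of at most three points are
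rigid. Let $r(P)$ be the transcendence degree of the field generated by the
cross-ratios of $P$.

\begin{theorem}\label{thm:list}
A cyclic polygon $P$ is Ramsey in each of the following cases.
\begin{enumerate}
\item[\rm(i)] $P$ is the union of two rigid sets.
\item[\rm(ii)] $P=f(A)$, where $f\in\C(u)$ has degree two and
$A\subset\Qb\cup\{\infty\}$.
\item[\rm(iii)] $P$ is a M\"obius image of $\{x(a+z):a\in A\}$, where
$E:y^2=x^3+\alpha x+\beta$ is an elliptic curve over $\Qb$,
$A\subset E(\Qb)$ and $z\in E(\C)$.
\end{enumerate}
Conversely, let $P$ be Ramsey. If $|P|\ge17$, then one of \textup{(i)--(iii)}
holds. If $r(P)\ge3$, then \textup{(i)} holds, whatever the size of $P$.
\end{theorem}

Since (i) implies $r(P)\le3$, no cyclic polygon with $r(P)\ge4$ is Ramsey.
A cyclic heptagon with $r(P)=3$ is Ramsey exactly when some four of its
vertices have an algebraic cross-ratio.

\begin{theorem}\label{thm:sixteen}
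There is a Ramsey cyclic polygon with sixteen vertices that satisfies none of
\textup{(i)--(iii)}.
\end{theorem}

Besides \cite{OAI}, the closest earlier work is the appendix of \cite{Pal},
which is marked there as unchecked. It studies when one method, a weighted
identity in a real derivation, can prove a set non-Ramsey. It finds that the
method fails for six points, and for $2d+2$ points spanning $\R^d$ when all
weights are nonzero (Theorems A.2 and A.11). For heptagons it finds that the
method works exactly when the condition of Theorem~\ref{thm:seven} holds with
real data (Theorem A.8). It does not show that any of the remaining sets is
Ramsey. We take from it the use of derivations and interpolation weights, but
we do not assume any of its statements. Complex poles are really needed in
Theorem~\ref{thm:seven}: the family left undecided after Theorem A.8 has a
pair of non-real poles, and so is not Ramsey.

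\section{The criterion and its local form}

Let $P=\{a_1,\dots,a_m\}$ affinely span $\R^d$, with $m\ge2$. Let $F$ be the
field generated by the coordinates, and let $p_i$ be the column vector
$(1,a_i)$. We use the following result as a black box.

\medskip\noindent
\textbf{Criterion} \cite[Theorem 1.1]{OAI}\textbf{.}
\emph{The set $P$ is Ramsey if and only if some
$T\in\Mat_{d+1}(F\otimes_\Q F)$ satisfies
$(p_i\otimes1)\T T(1\otimes p_i)=0$ for all $i$, and the multiplication map
$F\otimes_\Q F\to F$ sends the lower right $d\times d$ block of $T$ to $I_d$.}
\medskip

The ring $\C\otimes_{\Qb}\C$ is a domain, because $\Qb$ is algebraically
closed. Let $R$ be its localization at the kernel of multiplication, $\m$ the
maximal ideal of $R$, and $L$ an algebraic closure of the fraction field of
$R$. For $a\in\C$ we write $a$ for $a\otimes1$ and $a'$ for $1\otimes a$.
Primes act on entries of matrices and on coefficients of polynomials; they
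never denote derivatives. A bar over a matrix or polynomial denotes reduction
modulo $\m$, under which both $a$ and $a'$ go to $a$. The two copies $\C$ and
$\C'$ inside $L$ satisfy
\begin{equation}\label{eq:meet}
 \C\cap\C'=\Qb .
\end{equation}

\begin{lemma}\label{lem:local}
Suppose that $P$ lies on the sphere $\|x-c\|^2-\rho^2=0$, and let $S$ be the
symmetric matrix of this equation in the coordinates $(1,x)$. Then $P$ is
Ramsey if and only if some $Q\in\Mat_{d+1}(R)$ satisfies $\overline Q=S$ and
$p_i\T Qp_i'=0$ for all $i$.
\end{lemma}

\begin{proof}
We adapt \cite[Proposition 2.1]{OAI}. Given $T$ as in the criterion, average
it with the matrix obtained by transposing and exchanging the tensor factors.
The equations persist, and the image under multiplication is now symmetric.
Its quadratic function differs from that of $S$ by an affine function
vanishing on $P$, so it equals $S$. Take for $Q$ the image of $T$ over $R$.

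For the converse, note that $R$ is flat over $F\otimes_\Q F$. Indeed,
$\C\otimes_\Q\C$ is free over $F\otimes_\Q F$. Its quotient
$\C\otimes_{\Qb}\C$ arises by base change along $\Qb\otimes_\Q\Qb\to\Qb$,
which is flat because the source is a direct limit of finite products of
fields. Finally, $R$ is a localization. Hence $Q$ is an $R$-linear
combination of solutions $T_k$ of the same equations over $F\otimes_\Q F$.
Reducing modulo $\m$ expresses $I_d$ as a complex combination of the lower
right blocks of the multiplied $T_k$. These blocks have entries in $F$, so
the coefficients $c_k$ can be chosen in $F$. Then $\sum_k(c_k\otimes1)T_k$
satisfies the criterion.
\end{proof}

For a finite set $P=\{t_1,\dots,t_m\}\subset\C$ put $\tau_i=(t_i,t_i')$.
A \emph{certificate} for $P$ is a polynomial $Q\in R[t,s]$, of degree at most
two in each variable, such that
\[
 \overline Q=(t-s)^2,\qquad Q(\tau_i)=0\quad\text{for all }i.
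\]
Thus our certificates will prove that a set \emph{is} Ramsey.

\begin{lemma}\label{lem:circle}
Having a certificate is invariant under complex M\"obius maps that keep the
points finite. A cyclic polygon is Ramsey if and only if it has a certificate.
\end{lemma}

\begin{proof}
If $M(t)=(\alpha t+\beta)/(\gamma t+\delta)$ and $Q$ is a certificate for
$M(P)$, then
\[
 (\alpha\delta-\beta\gamma)^{-2}(\gamma t+\delta)^2(\gamma's+\delta')^2\,
 Q\bigl(M(t),M'(s)\bigr)
\]
is one for $P$. For the second claim we may therefore use the unit circle.
There $p_i=p(t_i)$, where
$p(t)=\bigl(1,(t+t^{-1})/2,(t-t^{-1})/(2\mathrm i)\bigr)$. The entries of
$t\,p(t)$ form a basis of the polynomials of degree at most two, and
$p(t)\T Sp(s)=(t-s)^2/(2ts)$. Apply Lemma~\ref{lem:local}.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:list}]
(i) A rigid set is sent into $\Qb\cup\{\infty\}$ by some M\"obius map $M$.
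In the notation above, the polynomial
\begin{equation}\label{eq:oneone}
 (\alpha t+\beta)(\gamma's+\delta')-(\alpha's+\beta')(\gamma t+\delta)
\end{equation}
vanishes at its points $\tau_i$ and reduces to
$(\alpha\delta-\beta\gamma)(t-s)$. Multiply two such polynomials and rescale.

(ii) Write $f=a/b$ with coprime binary quadratic forms $a,b$. The resultant
$\Res(a-tb,\,a'-sb')$ has degree at most two in each variable and reduces to
$(t-s)^2\Res(a,b)$. It vanishes at $\tau_i$, because the algebraic point of
$A$ above $t_i$ is a root of both forms.

(iii) If $z$ is algebraic, then $P$ is rigid. Otherwise we may assume
$t_i=x(a_i+z)$, so $t_i'=x(a_i+z')$. The point $z'-z\in E(R)$ reduces to the
origin, so $\xi=1/x(z'-z)$ lies in $\m$. By the addition law,
\[
 (t-s)^2-2\xi\bigl((t+s)(ts+\alpha)+2\beta\bigr)
 +\xi^2\bigl((ts-\alpha)^2-4\beta(t+s)\bigr)
\]
vanishes whenever $t$ and $s$ are the abscissae of two points differing by
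$z'-z$. It is a certificate.
\end{proof}

\subsection*{Velocities}

From now on, \emph{quadratic polynomial} means one of degree at most two. Put
\[
 W=\{(q(t_i))_i:q\text{ quadratic}\},\qquad
 V=W+\{(Dt_i)_i:D\text{ a derivation}\}\subset\C^m .
\]
The logarithmic derivative of the cross-ratio of $t_1,\dots,t_4$ is
\begin{equation}\label{eq:dlog}
 \frac{v_1-v_3}{t_1-t_3}+\frac{v_2-v_4}{t_2-t_4}
 -\frac{v_1-v_4}{t_1-t_4}-\frac{v_2-v_3}{t_2-t_3},\qquad v_i=Dt_i .
\end{equation}
This functional vanishes exactly when $v_1,\dots,v_4$ are the values of a
quadratic polynomial. Consequently $\dim V/W=r(P)$.

Call $D$ \emph{generic} if it kills no transcendental cross-ratio of $P$.
Such derivations exist, since finitely many proper subspaces cannot cover a
complex vector space. By \eqref{eq:dlog}, a subset of $P$ on which a generic
$D$ agrees with a quadratic polynomial is rigid.

Every polynomial of degree at most two in each of $t,s$ is uniquely
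\begin{equation}\label{eq:split}
 U+(s-t)G+c(s-t)^2,\qquad
 U\in\langle1,t,t^2,t^2s,t^2s^2\rangle,\quad G\in\langle1,t,ts\rangle .
\end{equation}

\begin{lemma}\label{lem:first}
Suppose that $m\ge5$ and $P$ has a certificate. Then for each derivation $D$
there are $g_D,\Delta_D\in\C[t]$, of degrees at most two and four, such that
\[
 y_i(D):=Dt_i+g_D(t_i)\quad\text{satisfies}\quad y_i(D)^2=\Delta_D(t_i)
 \qquad(1\le i\le m).
\]
Moreover, $g_D$ is linear in $D$, and $\Delta_D$ is a quadratic form in $D$.
\end{lemma}

\begin{proof}
Write the certificate as in \eqref{eq:split}. After dividing by a unit,
$c=1$, and $U,G$ have coefficients in $\m$. The rule
$ab'\mapsto a\,(b+hDb+\frac12h^2D^2b)$ defines a homomorphism
$R\to\C[h]/(h^3)$. Let it send $U$ to $hU_1+h^2U_2$ and $G$ to $hG_1+h^2G_2$,
and apply it to $Q(\tau_i)=0$. The coefficient of $h$ gives $U_1(t_i,t_i)=0$
for all $i$, so $U_1=0$. The coefficient of $h^2$ then gives
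\[
 U_2(t_i,t_i)+G_1(t_i,t_i)\,Dt_i+(Dt_i)^2=0 .
\]
Take $g_D=\frac12G_1(t,t)$, which is linear in $D$, and
$\Delta_D=g_D^2-U_2(t,t)$. The last claim holds because $\Delta_D$ is
obtained from the values $y_i(D)^2$ by interpolation.
\end{proof}

\section{Why seven points are needed}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
No three points of a sphere are collinear. So six points split into two
affinely independent triples, and seven points that are not coplanar split
into an independent quadruple and a triple. It remains to prove the first
assertion.

Let $P$ affinely span $\R^d$, with $d\ge1$. Split the indices into two
classes, in each of which the vectors $p_i$ are linearly independent. Put
$\sigma_i=1$ on the first class and $\sigma_i=-1$ on the second. Rescaling
$p_i$ by a nonzero complex number does not affect the condition in
Lemma~\ref{lem:local}.

We first describe the space
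$\Lambda=\{\lambda\in\C^m:\sum_i\lambda_ip_ip_i\T=0\}$, using the classical
link between self-associated sets and orthogonal matrices (see \cite{EP}).
Choose $\lambda\in\Lambda$ whose support $Z$ contains the support of every
element of $\Lambda$. Rescale the $p_i$ so that $\lambda_i=\sigma_i$ on $Z$.
Let the columns of $X$ and $Y$ be the vectors $p_i$, $i\in Z$, of the first
and second class. Both matrices have independent columns, and $XX\T=YY\T$.
Hence $Y=XO$ for a square matrix $O$ with $OO\T=I$.

A vector $(\sigma_i\theta_i)_{i\in Z}$ lies in $\Lambda$ if and only if the
two diagonal matrices formed from $\theta$ satisfy $\Theta_1=O\Theta_2O\T$,
that is, $\Theta_1O=O\Theta_2$. This says that $\theta$ is constant on each
component $Z_j$ of the bipartite graph of nonzero entries of $O$. So the
restrictions of $\sigma$ to the sets $Z_j$ form a basis of $\Lambda$. Also
$O$ splits into orthogonal blocks $O_j$, with $Y_j=X_jO_j$ for the
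corresponding groups of columns.

Define $R$-linear maps $\ev$ and $\ell=(\ell_j)_j$ by
\[
 \ev(Q)=(p_i\T Qp_i')_i\in R^m,\qquad
 \ell_j(y)=\sum_{i\in Z_j}\sigma_iy_i .
\]
Put $N_j=I-O_j'O_j\T$, and let $J_j\subset\m$ be the ideal generated by its
entries. Then
\begin{equation}\label{eq:trace}
 \ell_j(\ev Q)=\tr\bigl(X_j\T QX_j'\,N_j\bigr).
\end{equation}
Since $X$ and $X'$ have left inverses, $X\T QX'$ can be any square matrix of
its size over $R$. Therefore $\ell\circ\ev$ maps $\Mat_{d+1}(R)$ onto
$\bigoplus_jJ_j$, and maps $\m\Mat_{d+1}(R)$ onto $\bigoplus_j\m J_j$.

The key point is that symmetric matrices land in the smaller module. Since
$I-N_j$ is orthogonal, $N_j+N_j\T=N_j\T N_j$. For a symmetric complex matrix
$T$, \eqref{eq:trace} therefore gives
\[
 \ell_j(\ev T)\equiv\tr(X_j\T TX_jN_j)
 =\tfrac12\tr(X_j\T TX_jN_j\T N_j)\equiv0\pmod{\m J_j}.
\]
Subtracting a suitable matrix with entries in $\m$, we see that every such
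$T$ is the reduction of an element of $\mathcal K=\ker(\ell\circ\ev)$.

The module $\ker\ell$ is a free direct summand of $R^m$. Its reduction is the
annihilator of $\Lambda$, which consists of the vectors $(p_i\T Tp_i)_i$ with
$T$ symmetric. By the last paragraph and Nakayama's lemma,
$\ev(\mathcal K)=\ker\ell$. Finally, choose $Q_0\in\mathcal K$ reducing to
$S$. As $p_i\T Sp_i=0$ for all $i$,
\[
 \ev(Q_0)\in\ker\ell\cap\m R^m=\m\ker\ell=\ev(\m\mathcal K).
\]
So $\ev(Q_0-Q_1)=0$ for some $Q_1\in\m\mathcal K$, and
Lemma~\ref{lem:local} applies to $Q_0-Q_1$.
\end{proof}

\section{Every cyclic heptagon}

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
Call a vector $(\varphi(t_i))_i$ \emph{polar} if $\varphi$ is polar. Adding
an element of $W$ preserves this property. We must therefore show that $P$
has a certificate if and only if $V$ contains no polar vector. Let
$e_1,\dots,e_7$ be the standard basis, and call $t_j$ \emph{free} if
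$e_j\in V$.

For a M\"obius map $M$, the product rule gives
$D(M(t_i))=\frac{dM}{dt}(t_i)\,(Dt_i+q(t_i))$ with $q$ quadratic, as in
\cite[Lemma A.5]{Pal}. Multiplication by $dM/dt$ is the push-forward of
vector fields. So $W$, $V$, polar vectors and free vertices are all respected
by M\"obius maps, and we may make any three chosen vertices algebraic. Then
$r=r(P)$ is the transcendence degree of $\Q(t_1,\dots,t_7)$. Deleting a free
vertex lowers $\dim V$, and hence $r$, by one. In particular:
\begin{equation}\label{eq:free}
\begin{gathered}
 \text{if $t_1,t_2,t_3$ are algebraic and $t_7$ is free,}\\
 \text{then $t_7$ is transcendental over $K=\Q(t_1,\dots,t_6)$.}
\end{gathered}
\end{equation}

Suppose that $P$ has a certificate and $Dt_i=\varphi(t_i)$, with
$\varphi=b/a$ polar. By Lemma~\ref{lem:first}, the polynomial
$(b+ag_D)^2-a^2\Delta_D$ has seven zeros and degree at most six. Thus
$(\varphi+g_D)^2=\Delta_D$, so $\varphi$ is a quadratic polynomial, a
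contradiction.

Now suppose that $V$ contains no polar vector. We may assume that no four
vertices are rigid, since otherwise case (i) of Theorem~\ref{thm:list} gives
a certificate. Thus $r\ge1$. Also $r\le3$, because $(t_i^3)_i\notin V$.

\medskip\noindent\emph{Excluding $r=3$.}
This step refines the argument of \cite[Theorem A.6]{Pal}. If $r=3$, then $V$
is a hyperplane $\sum_i\gamma_iv_i=0$. As $\gamma$ annihilates $W$, it has at
least four nonzero entries. If it had exactly four, it would be a multiple of
\eqref{eq:dlog} for those vertices, and they would be rigid. So it has at
least five, and we may assume that $t_1,t_2,t_3$ are algebraic and
$\gamma_1\gamma_2\gamma_3\ne0$.

The function $\sum_i\gamma_i/(t_i-z)$ of $z$ has at least five poles. It
vanishes to order exactly four at infinity, since $\sum_i\gamma_it_i^k$ is
zero for $k\le2$ and nonzero for $k=3$. Hence it has a finite zero $z_0$. If
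$z_0\notin P$, then $(1/(t_i-z_0))_i$ is a polar vector in $V$. So $z_0$ is a
vertex, say $t_7$, and $\gamma_7=0$. Then $t_7$ is free, and $\gamma$ spans
the annihilator of the space $V$ of the remaining hexagon. That space is
spanned by vectors over $K$, so we may take $\gamma$ over $K$. But then
$t_7=z_0$ is algebraic over $K$, contrary to \eqref{eq:free}.

\medskip\noindent\emph{Reduction to a $2\times3$ system.}
Now $r\in\{1,2\}$. Put $w_i=\prod_{j\ne i}(t_i-t_j)^{-1}$. For $v\in\C^7$ and
a polynomial $a$ of degree at most one, define
\[
 \mu(a,v)=\Bigl(\sum_iw_ia(t_i)v_it_i^k\Bigr)_{k=0,1,2}\in\C^3 .
\]
By Lagrange interpolation, $\mu(a,v)=0$ exactly when $a(t_i)v_i=b(t_i)$ for
some $b$ of degree at most three. Since $V$ has no polar vector, we obtain:
\begin{equation}\label{eq:mu}
\begin{gathered}
 \text{if $a\ne0$, $v\in V\setminus W$ and $\mu(a,v)=0$,}\\
 \text{then $a(t_j)=0$ and $v\in W+\C e_j$ for some $j$.}
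\end{gathered}
\end{equation}
This vertex $t_j$ is then free.

If there is a free vertex, number it $t_7$. Make $t_1,t_2,t_3$ algebraic, and
choose a transcendence basis $z_1,\dots,z_r$ of $\Q(t_1,\dots,t_7)$. If $t_7$
is free, then $r=2$, as the other six vertices are not rigid, and we choose
$z_1\in K$ and $z_2=t_7$. The vectors $v^k=(\partial t_i/\partial z_k)_i$
form a basis of $V$ modulo $W$. Put $h_k=z_k'-z_k$, $J=(h_1,\dots,h_r)$ and
$\varepsilon_i=t_i'-t_i$. Expanding a minimal polynomial relation between
$t_i$ and the $z_k$ gives
\begin{equation}\label{eq:taylor}
 \varepsilon_i\equiv\sum_kh_kv_i^k\pmod{\m J}.
\end{equation}
If $t_7$ is free, then $v^2=e_7$, $v^1\in K^6\times\{0\}$, and the same
expansion gives $\varepsilon_i\equiv h_1v_i^1\pmod{\m h_1}$ for $i\le6$.

The five vectors $(U(\tau_i))_i$, for the monomials $U$ in \eqref{eq:split},
reduce to the Vandermonde vectors $(t_i^k)_i$ with $k\le4$. They span a
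direct summand $N$ of $R^7$. Put $a_0=t-t_7$ and $a_1=1$. Then $N$ is the
kernel of a map $\ell=(\ell_0,\ell_1):R^7\to R^2$ in which $\ell_j$ reduces
to $y\mapsto\sum_iw_ia_j(t_i)y_i$ and $\ell_0$ does not involve $y_7$. To
construct $\ell_j$, keep the last two of these coefficients and solve for the
other five.

Let $A$ be the $2\times3$ matrix with columns
$\ell\bigl((\varepsilon_iG(\tau_i))_i\bigr)$ for $G=1,t,ts$, and let
$b=\ell\bigl((\varepsilon_i^2)_i\bigr)\in J^2R^2$. It suffices to prove that
\begin{equation}\label{eq:goal}
 b\in A(\m R^3).
\end{equation}
Indeed, this gives a $G$ with coefficients in $\m$ for which
$(\varepsilon_i^2-\varepsilon_iG(\tau_i))_i$ lies in $N\cap\m R^7=\m N$. That
vector is $(U(\tau_i))_i$ for some $U$ with coefficients in $\m$, and
$(s-t)^2-(s-t)G-U$ is a certificate. By \eqref{eq:taylor}, $A$ is congruent
modulo $\m J$ to the matrix $A_0(h)$ of linear forms whose rows are
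$\sum_kh_k\,\mu(a_j,v^k)$ for $j=0,1$.

\medskip\noindent\emph{No vertex is free.}
Regard the $h_k$ as indeterminates for a moment. By \eqref{eq:mu}, $A_0(h)$
has rank two at every nonzero $h\in\C^r$. We claim that $A_0$ maps triples of
linear forms onto pairs of quadratic forms. For $r=1$ this is clear. For
$r=2$ both spaces have dimension six, so it is enough to check injectivity.
The $2\times2$ minors of $A_0$ are quadratic forms without a common factor,
and every polynomial vector in the kernel is a polynomial multiple of the
vector of signed minors. No nonzero triple of linear forms is such a
multiple.

The claim gives $J^2R^2=A(JR^3)+\m J^2R^2$. By Nakayama's lemma,
$J^2R^2=A(JR^3)$, which proves \eqref{eq:goal}.

\medskip\noindent\emph{The vertex $t_7$ is free.}
Since $\ell_0$ does not involve $y_7$, the columns of $A$ lie in
$\mathcal M=h_1R\oplus J$, and $b\in\m\mathcal M$. So it suffices to show
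that the columns generate $\mathcal M$. Modulo $\m\mathcal M$, their
coefficients on the generators $(h_1,0)$, $(0,h_1)$, $(0,h_2)$ form the three
vectors $\mu(a_0,v^1)$, $\mu(1,v^1)$, $\mu(1,e_7)$. By Nakayama's lemma we
need only rule out a nontrivial relation
\[
 c_0\,\mu(a_0,v^1)+c_1\,\mu(1,v^1)+c_2\,\mu(1,e_7)=0 .
\]

If $c_1\ne0$, take $c_1=1$. Since $\mu(a_0,e_7)=0$, the relation reads
$\mu(c_0a_0+1,\,v^1+c_2e_7)=0$. By \eqref{eq:mu}, some $t_j$ with $j\ne7$ is
free. Then $V=W+\C e_j+\C e_7$, so the other five vertices are rigid, which
we excluded.

If $c_1=0$, then $\mu(a_0,v^1)$ is a multiple of
$\mu(1,e_7)=w_7(1,t_7,t_7^2)$. It is nonzero by \eqref{eq:mu}, because
$v^1\notin W+\C e_7$. Its entries lie in $K$, because $w_i(t_i-t_7)\in K$ for
$i\le6$. Hence $t_7\in K$, contrary to \eqref{eq:free}.
\end{proof}

\section{Larger polygons}

We now prove the two converse statements of Theorem~\ref{thm:list}. In both,
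$P$ has a certificate $Q$.

\subsection*{Three independent cross-ratios}

\begin{proof}[Proof of Theorem~\ref{thm:list} for $r(P)\ge3$]
We may assume $m\ge7$, since smaller sets satisfy (i). Choose derivations
$D_1,D_2,D_3$ whose vectors $(D_kt_i)_i$ are independent modulo $W$, with
$D_1$ generic. Let $y_i$ be the column vector $(y_i(D_k))_{k=1,2,3}$.
Polarizing Lemma~\ref{lem:first} gives a symmetric $3\times3$ matrix
$\Delta(t)$ of polynomials of degree at most four, with
$\Delta(t_i)=y_iy_i\T$. No nonzero constant vector $\kappa$ satisfies
$\Delta\kappa=0$. Otherwise $\kappa\T y_i=0$ for all $i$, contrary to the
choice of the $D_k$.

Each $t_i$ is a zero of $\adj\Delta$, and therefore a double zero of
$\det\Delta$. As $\deg\det\Delta\le12<2m$, we get $\det\Delta=0$, so
$\adj\Delta$ has rank at most one. A symmetric polynomial matrix of rank one
has the form $c\,\kappa\kappa\T$, where $c$ is a polynomial and $\kappa$ is a
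vector of polynomials without a common zero. Its degree is
$\deg c+2\deg\kappa$. If $\adj\Delta$ has this form, then $c$ vanishes on
$P$, so $7+2\deg\kappa\le8$. Then $\kappa$ is constant and $\Delta\kappa=0$,
which is impossible.

Hence $\adj\Delta=0$, and $\Delta$ itself equals some $c\,\kappa\kappa\T$.
The three entries of $\kappa$ are linearly independent over $\C$, again
because $\Delta$ has no constant kernel vector. So $\deg\kappa=2$ and $c$ is
constant, say $c=1$. Thus $y_i=\pm\kappa(t_i)$, and at every vertex $D_1$
agrees with one of the two quadratic polynomials $-g_{D_1}\pm\kappa_1$. As
$D_1$ is generic, (i) holds.
\end{proof}

\subsection*{Seventeen vertices}

Recall that curves of bidegrees $(a,b)$ and $(c,d)$ in $\PP^1\times\PP^1$
without a common component meet in at most $ad+bc$ points.

\begin{proof}[Proof of Theorem~\ref{thm:list} for $|P|\ge17$]
Regard $Q$ as a form of bidegree $(2,2)$ over $L$, and let $C$ be its zero
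curve. It contains the points $\tau_i$.

Suppose first that $Q$ factors. Choose a valuation ring of $L$ dominating
$R$, and scale the factors to be primitive over it. By Gauss's lemma, their
reductions factor the form $(t-s)^2$. So there are two factors, each of
bidegree $(1,1)$ and reducing to a nonzero multiple of $t-s$. Each therefore
defines the graph of a M\"obius map. If four points $\tau_i$ lie on one
graph, the cross-ratio $\chi$ of their $t_i$ satisfies $\chi=\chi'$, and is
algebraic by \eqref{eq:meet}. Thus (i) holds.

Now let $Q$ be irreducible. Fix a generic $D$, and take $g$, $\Delta$ and
$y_i$ from Lemma~\ref{lem:first}. Let $\partial$ be the derivation of $R$
that acts as $D$ on $\C$ and kills $\C'$. Write $Q^\partial$ for the result
of applying it to the coefficients of $Q$, and $Q_t$ for the partial
derivative in $t$. Applying $\partial$ to $Q(\tau_i)=0$ gives
\begin{equation}\label{eq:N}
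 N(\tau_i)=y_i\,Q_t(\tau_i),\qquad\text{where }N=gQ_t-Q^\partial .
\end{equation}
So $N^2-\Delta Q_t^2$ vanishes at all $\tau_i$. Each of $Q_t$, $tQ_t$ and
$t^2Q_t\equiv t(tQ_t-2Q)$ is congruent modulo $Q$ to a polynomial of bidegree
at most $(2,2)$. Hence $N^2-\Delta Q_t^2$ is congruent to one of bidegree at
most $(4,4)$. Since $m>16$, it vanishes on all of $C$. That is,
$(N/Q_t)^2=\Delta(t)$ in the function field $L(C)$.

Suppose that $\Delta=q^2$ with $q\in\C[t]$. After changing the sign of $q$ if
necessary, $N=qQ_t$ on $C$. By \eqref{eq:N}, $y_i=q(t_i)$ whenever
$Q_t(\tau_i)\ne0$. As $Q_t$ has bidegree at most $(1,2)$, there are at most
six exceptions. So at least eleven vertices form a rigid set, and their
points $\tau_i$ lie on a curve \eqref{eq:oneone}. But such a curve meets $C$
in at most four points.

Thus $\Delta$ is not a square, and $L(C)=L(t,\sqrt{\Delta(t)})$. The
normalization $\widetilde C$ of $C$ is therefore the base change of a curve
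$\Gamma$ of genus at most one over $\C$, on which $t$ is a function of degree
two defined over $\C$. Choose $c_i\in\widetilde C$ above $\tau_i$. Since
$t(c_i)=t_i\in\C$, we have $c_i\in\Gamma(\C)$. So the pointed curve
$(\widetilde C;c_1,\dots,c_m)$ has a model over $\C$. The same argument, with
the two variables and the two copies of $\C$ exchanged, shows that it has a
model over $\C'$.

If the genus is zero, use the coordinate in which $c_1,c_2,c_3$ are
$0,1,\infty$. The coordinates of the other $c_i$ lie in both $\C$ and $\C'$,
so they are algebraic. Taking $f=t$ gives (ii).

If the genus is one, the $j$-invariant lies in $\C\cap\C'=\Qb$. Choose an
elliptic curve $E$ over $\Qb$ with this invariant, and identify both models
with $E$, with $c_1$ as the origin. The two identifications differ by an
automorphism of $E$ fixing the origin, and all such automorphisms are defined
over $\Qb$. Hence $c_i\in E(\C)\cap E(\C')=E(\Qb)$. The pole divisor of $t$
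is linearly equivalent to $2[-z]$ for some $z\in E(\C)$. So $t$ is a M\"obius
function of $x(\,\cdot+z)$, and (iii) holds.
\end{proof}

\section{Why sixteen vertices are different}

The example comes from a family of quadric surfaces that pass through eight
fixed points and touch eight fixed planes.

\begin{proof}[Proof of Theorem~\ref{thm:sixteen}]
Take a transcendental $y\in(0,1)$, and choose $x\in(0,1)$ with
\begin{equation}\label{eq:cubic}
 x(1-x)(1+3y)=y(1-y).
\end{equation}
This is possible because the equation says
$(2x-1)^2=(1-y+4y^2)/(1+3y)$, and the right side lies in $(0,1)$. The right
side is not a square in $\Qb(y)$. So $x\notin\Qb(y)$, and \eqref{eq:cubic}
defines an irreducible cubic curve. Consider the quadric
\[
 \Sigma:\quad xX_0^2+(1-x)X_1^2-yX_2^2-(1-y)X_3^2=0
\]
in $\PP^3$. Put
\[
 \zeta_\pm=\sqrt x\,X_0\pm\mathrm i\sqrt{1-x}\,X_1,\qquad
 \omega_\pm=\sqrt y\,X_2\pm\mathrm i\sqrt{1-y}\,X_3 .
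\]
Then $\Sigma$ is $\zeta_+\zeta_-=\omega_+\omega_-$, and one of its rulings
consists of the lines
\[
 \ell_t:\quad \omega_+-t\zeta_+=0,\quad t\omega_--\zeta_-=0 .
\]
The line of this ruling through a real point of $\Sigma$ has $|t|=1$.

The quadric contains the eight points $(1:\pm1:\pm1:\pm1)$. It is tangent to
the eight planes $X_0\pm X_1\pm X_2\pm2X_3=0$, because \eqref{eq:cubic} can
be written as
\[
 \frac1x+\frac1{1-x}-\frac1y-\frac4{1-y}=0 .
\]
Each of the points lies on one line $\ell_t$. Each of the planes contains
one, namely the line through its real point of tangency. Let $P$ be the set
of parameters of these lines. It lies on the unit circle.

The sixteen lines are distinct. If two of the points were on one line of
$\Sigma$, they would be orthogonal for its bilinear form, so a nonempty
proper subsum of $x,\,1-x,\,-y,\,-(1-y)$ would vanish. For two points of
tangency, the same would hold for the four terms in the last display. Both
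are impossible, since $x,y\in(0,1)$ and $x\notin\Q(y)$. Finally, none of the
eight points lies in any of the eight planes, as $1\pm1\pm1\pm2$ is odd.

Let $\Sigma'$ and $\ell'_s$ be obtained by priming all coefficients. Let
$Q(t,s)$ be the determinant of the four linear forms defining $\ell_t$ and
$\ell'_s$. It has degree at most two in each variable, and it vanishes
exactly when the two lines meet in $\PP^3(L)$. Computing in the basis
$\zeta_\pm,\omega_\pm$ shows that $\overline Q$ is a nonzero multiple of
$(t-s)^2$. For $t_i\in P$, the lines $\ell_{t_i}$ and $\ell'_{t_i'}$ pass
through the same rational point or lie in the same rational plane. In either
case they meet. So a multiple of $Q$ is a certificate, and $P$ is Ramsey.

To exclude (i)--(iii), we identify the curve $C$ defined by $Q$. Let
$Y=kX+l$ be the line through the two points $(x,y)$ and $(x',y')$ of the
cubic \eqref{eq:cubic}. Both points are algebraic over $\Qb(k,l)$, and $y,y'$
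are algebraically independent. Hence so are $k,l$. The singular members of
the pencil spanned by $\Sigma$ and $\Sigma'$ correspond to the four ratios
\[
 \frac{x'}x,\qquad\frac{1-x'}{1-x},\qquad\frac{y'}y,\qquad\frac{1-y'}{1-y}.
\]
One of their cross-ratios is
\[
 \frac{(x'-x)(y'-y)}{(x'y-xy')\bigl((1-x')(1-y)-(1-x)(1-y')\bigr)}
 =\frac{k}{l(k+l-1)},
\]
which is transcendental. So the ratios are distinct, and $\Sigma\cap\Sigma'$
is a smooth curve of genus one. Its $j$-invariant is that of the four ratios,
and is transcendental.

Send each point of $\Sigma\cap\Sigma'$ to the parameters $(t,s)$ of the lines
$\ell_t,\ell'_s$ through it. This map is injective, because the curve
contains no line, and both of its coordinates have degree two. Its image is
therefore all of $C$. Thus $C$ is irreducible, of geometric genus one, with
transcendental $j$-invariant.

In case (i), at least eight of the points $\tau_i\in C$ would lie on a curve
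\eqref{eq:oneone}, which meets $C$ in at most four points. In cases (ii) and
(iii), $P=f(A)$ with $A\subset\Gamma(\Qb)$, where $\Gamma$ is $\PP^1$ or an
elliptic curve over $\Qb$, and $f$ is a complex function of degree two on
$\Gamma$. All sixteen points $\tau_i$ then lie on the image of $(f,f')$, an
irreducible curve of bidegree at most $(2,2)$. Since $16>8$, this image is
$C$, and comparing degrees shows that $(f,f')$ is birational onto it. So $C$
is rational or has an algebraic $j$-invariant, a contradiction.
\end{proof}

\paragraph{Closing remarks.}
Theorems~\ref{thm:two} and~\ref{thm:seven} decide every set of at most seven
points. Together with Theorem~\ref{thm:list}, they decide every cyclic
polygon except those with $8\le|P|\le16$ and $r(P)\in\{1,2\}$. In that range
we have only Lemma~\ref{lem:circle}, and no explicit list;
Theorem~\ref{thm:sixteen} shows that such a list would need further families.
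Lemma~\ref{lem:circle} also shows that the Ramsey property of cyclic polygons
is M\"obius invariant, a point left open after \cite[Lemma A.5]{Pal}.

The bound $2k+2$ following Theorem~\ref{thm:two} is sharp for $k=2$ by
Theorem~\ref{thm:seven}. Non-Ramsey spherical sets of $2k+3$ points spanning
$\R^k$ are described for every $k\ge2$ in \cite[Theorem A.13]{Pal}; we have
not used them. Our proofs rely on the criterion of \cite{OAI}, a preprint for
which its authors report a Lean formalization, and they give no bound on the
dimension needed to force a monochromatic copy.

\end{document}
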